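\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\frakf}{\mathfrak{f}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Non-metabelian \(p\)-groups whose irreducible characters are determined by their kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove, for every prime \(p\), the conjecture that a finite \(p\)-group is metabelian if its irreducible characters are determined up to Galois conjugacy by their kernels.
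These groups are known as \(\CM_{p-1}\)-groups, and each of their irreducible characters vanishes off its center.

For \(p\geq 7\) we also show that every relatively free group of finite rank, exponent \(p\) and class \(5\) embeds in a \(\CM_{p-1}\)-group of the same exponent and class.
In particular, the second derived subgroup of a \(\CM_{p-1}\)-group need not even be central.
\end{abstract}

\maketitle

\section*{Introduction}
For an irreducible character \(\chi\) of a finite group \(G\) with center \(Z(\chi)\), one has \(\chi(1)^2\leq |G:Z(\chi)|\), with equality exactly when \(\chi\) vanishes off \(Z(\chi)\).
If equality holds for every \(\chi\), then \(G\) is called a \emph{GVZ-group}.
All nilpotent groups of class \(2\) have this property.
Among the GVZ \(p\)-groups are the \emph{\(\CM_{p-1}\)-groups}, in which no normal subgroup is the kernel of more than \(p-1\) irreducible characters.
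For \(p=2\) this says that distinct irreducible characters have distinct kernels.

Nenciu \cite{Nen} constructed GVZ-groups of exponent \(p\) and arbitrarily large class, and all of them are metabelian.
Burkett--Lewis \cite{BL} proved that the class of a GVZ-group is at most its number of character degrees.
In the introduction of that paper they record two problems on the derived length.
One is whether it is bounded on all GVZ-groups, as Berkovich considered probable.
The other is the conjecture that the \(p\)-groups which are \(\CM_{p-1}\)-groups are metabelian (see \cite[\S 4]{BL}).
Here we settle the second problem.

\begin{thm}[Theorem \ref{thm:main}] \label{thm:intro}
Let \(p\) be a prime.
\begin{enumerate}
\item There is a \(\CM_{p-1}\)-group of derived length \(3\), of order \(p^{11}\) if \(p\) is odd and of order \(2^{13}\) if \(p=2\).
\item If \(p\geq 7\), then for every \(d\geq 2\) the free group of rank \(d\) in the variety of groups of exponent \(p\) and class at most \(5\) embeds in a \(\CM_{p-1}\)-group belonging to that variety.
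\end{enumerate}
\end{thm}

By the second assertion, the conjecture cannot be repaired by any weaker law that is visible in class \(5\).
For example, \(\CM_{p-1}\)-groups need not be center-by-metabelian.
We do not settle the first problem, since our groups have derived length at most \(3\).

The closest earlier construction known to us is that of Mattarei \cite{Mat}, who found, for \(p\geq 5\), groups of order \(p^{11}\) with the same character table and different derived lengths.
The proof of the first assertion uses an idea familiar from his work: characters which vanish off the center cannot tell whether two commutators commute
(see Remark \ref{rem:main}).

We now describe the proof.
By \cite{BL}, a group is a GVZ-group if and only if each conjugacy class is a coset of a subgroup.
For the first assertion we take an abelian group acting on a symplectic space in such a way that all orbits are affine subspaces.
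We then extend the semi-direct product by a central subgroup \(Z\) of order \(p\) so that every non-central class is a union of cosets of \(Z\).
For the second assertion we construct graded Lie algebras \(L=L_1\oplus\cdots\oplus L_5\) such that \([x,L_j]=L_{i+j}\) whenever \(0\neq x\in L_i\) and \(j\geq 2\).
This comes down to the non-vanishing of a few determinants for each non-zero \(y\in L_1\).
There are only finitely many such \(y\), so all the conditions can be met at once by extending scalars in \(L_2\) and \(L_3\) while leaving \(L_1\) unchanged.

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:review} recalls the relation between characters and conjugacy classes that we need.
The main theorem is stated in Section \ref{sec:main}.
The central extensions are treated in Section \ref{sec:prelim1} and the Lie algebras in Section \ref{sec:prelim2}.
In Section \ref{sec:proof} we supply the data for both constructions.
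Appendix \ref{sec:app} shows that the above condition on \(L\) cannot hold in class \(6\) or more.

\tableofcontents

\section{Notation and conventions} \label{sec:notation}

\begin{description}
\item[Groups]
All groups are finite.
We put \([g,h]:=g^{-1}h^{-1}gh\) and write \([g,G]\) for the subgroup generated by the \([g,h]\) with \(h\in G\).
For \(\chi\in\Irr(G)\), the subgroup \(Z(\chi)\) is the inverse image of the center of \(G/\Ker\chi\).
The group \(Z(\chi)/\Ker\chi\) is cyclic, and \(\chi\) restricts to a multiple of a faithful linear character of it (\cite[Lemma 2.27]{Isa}).

\item[Vector spaces]
We put \(k:=\bbF_p\).
Unless another field is named, linear maps, tensor products and duals \(V^{\ast}\) are taken over \(k\).

\item[Free Lie algebras]
Products in the tensor algebra \(T(V)\) are written by juxtaposition.
We regard the free Lie algebra \(\frakf=\bigoplus_{j\geq 1}\frakf_j\) on \(V\) as a Lie subalgebra of \(T(V)\).
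We extend \(\ad\) to an action of \(T(V)\) on \(\frakf\) by \(\ad(y_1\cdots y_j):=\ad(y_1)\cdots\ad(y_j)\); on \(\frakf\) this is the usual adjoint action.

If \(0\neq y\in V\) and \(f\in V^{\otimes j}\), then
\begin{equation} \label{eq:centralizer}
yf=fy \quad\Longrightarrow\quad f\in ky^j.
\end{equation}
Indeed, the equality forces \(f=yf'\) with \(yf'=f'y\), and we conclude by induction on \(j\).

\item[Lazard correspondence]
Let \(p\geq 7\).
The Baker--Campbell--Hausdorff formula turns a finite-dimensional Lie algebra \(L\) over \(k\) of class at most \(5\) into a group \(\exp L\) on the same set.
This is an equivalence with the category of groups of exponent dividing \(p\) and class at most \(5\) (\cite{Laz}; see also \cite[Chapter 10]{Khu}).
It matches ideals with normal subgroups and preserves their cosets, as well as the center and the derived series.
Conjugation is given by \(y^{-1}xy=e^{-\ad y}x\).
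\end{description}

\section{Description of GVZ-groups and CM-groups due to Burkett--Lewis} \label{sec:review}

\begin{defn}[\cite{TM}, \cite{BL}]
A group \(G\) is \emph{flat} if the conjugacy class of every \(g\in G\) has the form \(gN\) for a subgroup \(N\) of \(G\).
\end{defn}

In this situation \(N\) consists of the elements \(a^{-1}b\) with \(a,b\) conjugate to \(g\).
Hence \(N\) is normal and equals \([g,G]\).
The next proposition is the part of the characterizations in \cite{BL} that we use.
We include its short proof.

\begin{prop} \label{prop:criterion}
Let \(G\) be a flat \(p\)-group such that \(g^p\in[g,G]\) for every \(g\in G\).
Then \(G\) is a GVZ-group and a \(\CM_{p-1}\)-group, and irreducible characters with the same kernel are Galois conjugate.
\end{prop}
\begin{proof}
Let \(\chi\in\Irr(G)\) and \(g\notin Z(\chi)\).
The normal subgroup \(N=[g,G]\) is not contained in \(\Ker\chi\), so it fixes no non-zero vector in a representation affording \(\chi\).
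Therefore
\[
\chi(g)=\frac{1}{|N|}\sum_{n\in N}\chi(gn)=0.
\]
Thus \(G\) is a GVZ-group and \(\chi(1)^2=|G:Z(\chi)|\).
It follows that \(\chi\) is determined by \(\Ker\chi\) together with a faithful linear character of the cyclic group \(Z(G/\Ker\chi)\), and any two such linear characters are Galois conjugate.
If \(g\in Z(\chi)\), then \(g^p\in[g,G]\subset\Ker\chi\).
So this cyclic group has order \(1\) or \(p\), and it has at most \(p-1\) faithful linear characters.
\end{proof}

\section{Main theorem} \label{sec:main}
Let \(F_d\) be the free group of rank \(d\) in the variety of groups of exponent \(p\) and class at most \(5\).

\begin{thm} \label{thm:main}
Let \(p\) be a prime.
\begin{enumerate}
\item \label{item:explicit}
There is a \(\CM_{p-1}\)-group of derived length \(3\), of order \(p^{11}\) if \(p\) is odd and of order \(2^{13}\) if \(p=2\).
\item \label{item:free}
If \(p\geq 7\) and \(d\geq 2\), then \(F_d\) embeds in a \(\CM_{p-1}\)-group of exponent \(p\) and class \(5\).
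\end{enumerate}
All these groups are GVZ-groups.
\end{thm}

\begin{cor} \label{cor:laws}
Let \(p\geq 7\).
Every group of exponent \(p\) and class at most \(5\) is a section of a \(\CM_{p-1}\)-group of exponent \(p\) and class \(5\).
Moreover, there is such a \(\CM_{p-1}\)-group \(G\) with \(G''\not\subset Z(G)\).
\end{cor}
\begin{proof}
The first statement is immediate from Theorem \ref{thm:main} \eqref{item:free}.
For linearly independent \(y,w,v\in V\), the element \([[y,w],[y,v]]\in\frakf_4\) contains the monomial \(ywyv\) with coefficient \(1\).
By \eqref{eq:centralizer} it does not commute with \(y\).
Hence \(F_3''\not\subset Z(F_3)\), which gives the second statement.
\end{proof}

\begin{rem} \label{rem:main}
The groups in \cite{Mat} were built to compare character tables, and they require \(p\geq 5\).
We have not determined whether they are \(\CM_{p-1}\)-groups, and no result of \cite{Mat} is used below.
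Theorem \ref{thm:main} \eqref{item:explicit} includes the primes \(2\) and \(3\), and the proof of \eqref{item:free} is of a different kind.
\end{rem}

The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}.

\section{Preliminaries I} \label{sec:prelim1}
In this section we fix the following data:
\begin{itemize}
\item an elementary abelian \(p\)-group \(\Gamma\) of even rank, acting linearly on a finite-dimensional vector space \(X\);
\item a \(\Gamma\)-invariant bilinear form \(B\) on \(X\) such that \(\omega(x,y):=B(x,y)-B(y,x)\) is non-degenerate.
\end{itemize}
As the rank of \(\Gamma\) is even, we may also choose a bilinear form \(C\) on \(\Gamma\) such that \(C(\gamma,\gamma')-C(\gamma',\gamma)\) is non-degenerate.
On the set \(G:=k\times X\times\Gamma\) we define
\[
(z,x,\gamma)(z',x',\gamma'):=\big(z+z'+B(x,\gamma x')+C(\gamma,\gamma'),\ x+\gamma x',\ \gamma\gamma'\big).
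\]
This product is associative because \(B\) is invariant.
It makes \(G\) a central extension of \(\overline{G}:=X\rtimes\Gamma\) by \(Z:=\{(z,0,1)\mid z\in k\}\).

\begin{prop} \label{prop:camina}
Every \(g\in G-Z\) is conjugate to all elements of \(gZ\).
\end{prop}
\begin{proof}
Write \(g=(z,x,\gamma)\).
We may replace \(g\) by a conjugate.
Since \(|Z|=p\), it suffices to find \(h\in G\) with \(1\neq[g,h]\in Z\).

Suppose that \(x\notin(\gamma-1)X\).
As \(\gamma\) preserves \(\omega\), the orthogonal complement of \(\Ker(\gamma-1)\) is \((\gamma-1)X\).
So there is \(y\in X\) with \(\gamma y=y\) and \(\omega(x,y)\neq 0\).
For \(h=(0,y,1)\) we have
\[
gh=(z+B(x,y),x+y,\gamma),\qquad hg=(z+B(y,x),x+y,\gamma),
\]
and \(h\) has the required property.

Suppose that \(x=(\gamma-1)y\).
In \(\overline{G}\) we have \((y,1)(x,\gamma)(y,1)^{-1}=(0,\gamma)\), so we may assume \(x=0\).
Then \(\gamma\neq 1\), and we take \(h=(0,0,\gamma')\) with \(C(\gamma,\gamma')\neq C(\gamma',\gamma)\).
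\end{proof}

\begin{prop} \label{prop:extension}
Assume that
\begin{enumerate}
\item[(a)] every \(\Gamma\)-orbit in \(X\) is an affine subspace, and
\item[(b)] \(\omega\) does not vanish identically on \([X,\Gamma]:=\sum_{\gamma\in\Gamma}(\gamma-1)X\).
\end{enumerate}
Then \(G\) satisfies the hypotheses of Proposition \ref{prop:criterion} and has derived length \(3\).
\end{prop}
\begin{proof}
Let \(\overline{g}=(x,\gamma)\in\overline{G}\).
By (a) we can write \(\Gamma x=x+X_x\), where \(X_x\) is a subspace, necessarily \(\Gamma\)-stable.
Since \(\Gamma\) is abelian, we have
\[
(y,\delta)(x,\gamma)(y,\delta)^{-1}=(\delta x+(1-\gamma)y,\ \gamma).
\]
Thus the class of \(\overline{g}\) is a coset of the normal subgroup \(X_x+(\gamma-1)X\).
This subgroup contains
\[
\overline{g}^{\,p}=\big((1+\gamma+\cdots+\gamma^{p-1})x,1\big)=\big((\gamma-1)^{p-1}x,1\big).
\]
If \(g\in G-Z\), then by Proposition \ref{prop:camina} its class is the full inverse image of the class of its image in \(\overline{G}\).
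It is therefore a coset of a subgroup which contains \(g^p\).
If \(g\in Z\), then its class is \(\{g\}\) and \(g^p=1\).
This proves the first assertion.

As \(\overline{G}\) is metabelian, we have \(G''\subset Z\).
Every \(x\in[X,\Gamma]\) has a lift \((z,x,1)\) in \(G'\).
Lifts of \(x\) and \(y\) commute only if \(\omega(x,y)=0\).
So (b) gives \(G''=Z\).
\end{proof}

\section{Preliminaries II} \label{sec:prelim2}
Throughout this section \(p\geq 7\).
We give a criterion for \(\exp L\) to be flat, and then describe a family of Lie algebras to which it applies.

\subsection{A criterion for flatness}
For a finite-dimensional graded Lie algebra \(L=\bigoplus_{i\geq 1}L_i\), consider the condition
\begin{equation} \label{eq:onto}
[x,L_j]=L_{i+j}\quad\text{for all \(i\geq 1\), \(j\geq 2\) and \(0\neq x\in L_i\).}
\end{equation}
Nothing is required for \(j=1\).

\begin{prop} \label{prop:flat}
If \(L=L_1\oplus\cdots\oplus L_5\) satisfies \eqref{eq:onto}, then \(G=\exp L\) is flat.
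\end{prop}
\begin{proof}
Let \(G_r\) be the normal subgroup corresponding to \(L_{\geq r}:=\bigoplus_{i\geq r}L_i\).
Let \(0\neq x\in L\), and let \(x_i\in L_i\) be its non-zero component of lowest degree.
Every conjugate of \(x\) has the same lowest component.

We claim that \(x\) is conjugate to \(x+e\) for every \(e\in L_{\geq i+2}\).
Suppose that a conjugate \(x'\) of \(x\) satisfies \(x'\equiv x+e\) modulo \(L_{\geq i+j}\) for some \(j\geq 2\); for \(j=2\) we can take \(x'=x\).
By \eqref{eq:onto} there is \(y\in L_j\) such that \([x_i,y]\) is the component of degree \(i+j\) of \(x+e-x'\).
Then \(e^{-\ad y}x'\equiv x+e\) modulo \(L_{\geq i+j+1}\).
The claim follows by induction on \(j\).

Hence the class of \(x\) is the full inverse image of its class in \(G/G_{i+2}\).
In this quotient all group commutators \([x,h]\) lie in the central subgroup \(G_{i+1}/G_{i+2}\).
So \(h\mapsto[x,h]\) is a homomorphism there, and the class of \(x\) is a coset of its image.
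\end{proof}

\subsection{Lie algebras associated to a family of bilinear forms} \label{sec:lie}
Let \(V\) and \(W\) be non-zero finite-dimensional vector spaces with \(V^{\otimes 2}\subset W\).
Let \((T_y)_{y\in V}\) be a family of bilinear forms on \(W\) depending linearly on \(y\).
We put
\[
L_1:=V,\quad L_2:=W,\quad L_3:=W^{\ast},\quad L_4:=V^{\ast},\quad L_5:=k.
\]
For \(y,w\in V\), \(a,b\in W\), \(\xi\in W^{\ast}\) and \(\varphi\in V^{\ast}\), we define
\begin{align*}
[y,w]&:=yw-wy, &
[y,a]&:=\big(b\mapsto T_y(b,a)\big),\\
[y,\xi]&:=\big(v\mapsto\xi(vy)\big), &
[a,b]&:=\big(v\mapsto T_v(a,b)-T_v(b,a)\big),\\
[y,\varphi]&:=\varphi(y), &
[a,\xi]&:=\xi(a).
\end{align*}
These formulas determine a graded alternating bracket on \(L:=L_1\oplus\cdots\oplus L_5\).
Note that
\begin{equation} \label{eq:top}
[y,[w,[v,a]]]=T_v(yw,a)\qquad(y,w,v\in V,\ a\in W).
\end{equation}

\begin{prop} \label{prop:lie}
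Assume that for all \(y,w,v\in V\) and \(a\in W\) we have
\begin{gather}
T_y(a,[w,v])+T_w(a,[v,y])+T_v(a,[y,w])=0, \label{eq:J1}\\
T_w(vy,a)-T_y(vw,a)=T_v([y,w],a)-T_v(a,[y,w]). \label{eq:J2}
\end{gather}
Then \(L\) is a Lie algebra.
If moreover both \(T_y\) and \((a,b)\mapsto T_y(a,b)-T_y(b,a)\) are non-degenerate for every \(y\neq 0\), then \(L\) satisfies \eqref{eq:onto}.
\end{prop}
\begin{proof}
The Jacobi identity has to be checked on homogeneous triples of total degree at most \(5\).
In degrees \((1,1,1)\) it is \eqref{eq:J1}.
In degrees \((1,1,2)\), evaluating \([y,[w,a]]-[w,[y,a]]=[[y,w],a]\) at \(v\) gives \eqref{eq:J2}.
In degrees \((1,1,3)\) and \((1,2,2)\) it holds by definition:
\begin{gather*}
[y,[w,\xi]]-[w,[y,\xi]]=\xi(yw-wy)=[[y,w],\xi],\\
[y,[a,b]]=T_y(a,b)-T_y(b,a)=[a,[y,b]]+[[y,a],b].
\end{gather*}

We check \eqref{eq:onto}.
If \(i+j=5\), it holds because the bracket \(L_i\times L_j\to k\) is a perfect pairing.
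If \((i,j)=(1,2)\), it is the non-degeneracy of \(T_y\).
If \((i,j)=(1,3)\), it holds because \(\xi\mapsto[y,\xi]\) is the transpose of the injection \(v\mapsto vy\).
Finally, let \((i,j)=(2,2)\).
If \([a,W]\neq V^{\ast}\), then some \(y\neq 0\) satisfies \(T_y(a,b)-T_y(b,a)=0\) for all \(b\in W\), and so \(a=0\).
\end{proof}

\subsection{Invertible left and right multiplications}

\begin{prop} \label{prop:generic}
Let \(V\) be a non-zero finite-dimensional vector space.
There are finite-dimensional vector spaces \(K\supset V^{\otimes 2}\) and \(N\supset V^{\otimes 3}\), and linear maps \(r_y,\ell_y\colon K\to N\) depending linearly on \(y\in V\), such that
\begin{enumerate}
\item \label{item:mult}
\(r_y(b)=by\) for \(b\in V^{\otimes 2}\), and \(\ell_y(u)=yu\) for \(u\in\frakf_2\);
\item \label{item:bij}
\(r_y\), \(\ell_y\) and \(r_y-\ell_y\) are bijective for every \(y\neq 0\).
\end{enumerate}
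\end{prop}
\begin{proof}
Put \(N_0:=V^{\otimes 3}\), and take a space \(K_0\supset V^{\otimes 2}\) of the same dimension as \(N_0\).
Fix bases of \(K_0\) and \(N_0\).
The pairs of linear maps \(r,\ell\colon V\to\Hom(K_0,N_0)\) satisfying \eqref{item:mult} are the \(k\)-points of an affine space \(\mathcal{A}\) over \(k\).

Fix \(y\neq 0\).
As \((r,\ell)\) runs through \(\mathcal{A}(k)\), the maps \(r_y\) and \(\ell_y\) run independently through all extensions of the maps prescribed in \eqref{item:mult}.
Consequently \(r_y-\ell_y\) runs through all extensions of the map \(u\mapsto uy-yu\) on \(\frakf_2\).
Each of the three prescribed maps is injective; for the last one this follows from \eqref{eq:centralizer}, since \(y^2\notin\frakf_2\).
Each therefore extends to a bijection \(K_0\to N_0\).
Thus \(\det r_y\), \(\det\ell_y\) and \(\det(r_y-\ell_y)\) are non-zero polynomials on \(\mathcal{A}\).

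Since \(V\) is a finite set, the product
\[
\prod_{0\neq y\in V}\det r_y\cdot\det\ell_y\cdot\det(r_y-\ell_y)
\]
is a non-zero polynomial.
It takes a non-zero value at a point of \(\mathcal{A}(k')\) for some finite extension \(k'/k\).
This point gives maps \(r_y,\ell_y\) from \(K:=K_0\otimes k'\) to \(N:=N_0\otimes k'\).
Regarded as \(k\)-linear maps, they have the required properties.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}
By Propositions \ref{prop:criterion} and \ref{prop:extension}, Theorem \ref{thm:main} \eqref{item:explicit} follows once we give data \((\Gamma,X,B)\) of the right size satisfying (a) and (b).
We do this in the first two subsections, and we prove \eqref{item:free} in the third.

\subsection{Odd primes}
Let \(U:=k^2\) with a non-degenerate alternating form \(\langle\ ,\ \rangle\), and let \(\mathfrak{sl}(U)\) be the space of endomorphisms of trace zero.
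We put \(X:=U^3\) and \(B:=\omega/2\), where
\[
\omega(x,y):=\langle x_1,y_3\rangle-\langle x_2,y_2\rangle+\langle x_3,y_1\rangle.
\]
This form is alternating and non-degenerate.
The additive group \(\Gamma:=k\oplus\mathfrak{sl}(U)\) has rank \(4\) and acts on \(X\) by
\[
(c,s)\cdot(x_1,x_2,x_3):=\Big(x_1,\ x_2+cx_1,\ x_3+cx_2+\frac{c^2}{2}x_1+sx_1\Big).
\]
The action preserves \(\omega\), because the terms in \(c\) and \(c^2\) cancel and \(\langle sx_1,y_1\rangle+\langle x_1,sy_1\rangle=0\).

If \(x_1\neq 0\), then \(\mathfrak{sl}(U)x_1=U\), and the orbit of \(x\) is \(x+(0\oplus kx_1\oplus U)\).
If \(x_1=0\), the orbit is \(x+(0\oplus 0\oplus kx_2)\).
This proves (a).
It also shows that \([X,\Gamma]=0\oplus U\oplus U\), which gives (b).
The resulting group has order \(p^{1+6+4}=p^{11}\).

\subsection{The prime two}
Let \(R:=\bbF_2[a,b]/(a^2,b^2)\) with maximal ideal \(\frakm\), and let \(\tau\colon R\to\bbF_2\) be the coefficient of \(ab\).
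The pairing \((x,y)\mapsto\tau(xy)\) on \(R\) is perfect.
Every element of \(\frakm\) has square zero, so \(R^{\times}=1+\frakm\) is elementary abelian of rank \(3\).
We put
\[
\Gamma:=R^{\times}\times\mathbb{Z}/2\mathbb{Z},\qquad X:=R^2,\qquad B(x,y):=\tau(x_1y_2),
\]
where \(R^{\times}\) acts by multiplication and \(\mathbb{Z}/2\mathbb{Z}\) acts trivially.
The form \(B\) is invariant since \(u^2=1\) for \(u\in R^{\times}\), and \(\omega(x,y)=\tau(x_1y_2-x_2y_1)\) is non-degenerate.

The orbit of \(x\) is \(x+\frakm x\), which proves (a).
We have \([X,\Gamma]=\frakm X\) and \(\omega((a,0),(0,b))=1\), which proves (b).
The resulting group has order \(2^{1+8+4}=2^{13}\).

\subsection{Relatively free groups}
Let \(p\geq 7\) and \(V:=k^d\) with \(d\geq 2\), so that \(F_d\simeq\exp(\frakf/\frakf_{\geq 6})\).
Fix \(\lambda\in\frakf_5^{\ast}\).
We construct a Lie algebra \(L^{\lambda}\) satisfying \eqref{eq:onto} and a graded homomorphism \(\frakf\to L^{\lambda}\) which is \(\lambda\) in degree \(5\).

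First we choose a linear form \(\Phi\) on \(V^{\otimes 5}=V^{\otimes 3}\otimes V^{\otimes 2}\) such that
\begin{equation} \label{eq:Phi}
\Phi(tb)=
\begin{cases}
\lambda(\ad(t)b) & \text{if \(t\in V^{\otimes 3}\) and \(b\in\frakf_2\),}\\
-\lambda(\ad(b)t) & \text{if \(t\in\frakf_3\) and \(b\in V^{\otimes 2}\).}
\end{cases}
\end{equation}
This is possible because the two subspaces concerned meet in \(\frakf_3\otimes\frakf_2\), where both formulas give \(\lambda([t,b])\).
For \(b\in V^{\otimes 2}\), \(v\in V\) and \(u\in\frakf_2\), the two formulas yield
\begin{equation} \label{eq:swap}
\Phi(bvu)=\lambda(\ad(b)[v,u])=\Phi([u,v]b).
\end{equation}

Next we take \(K,N,r_y,\ell_y\) as in Proposition \ref{prop:generic} and a linear projection \(\pi\colon K\to V^{\otimes 2}\).
We put \(W:=K\oplus N^{\ast}\).
For \(b,b'\in K\) and \(n,n'\in N^{\ast}\) we define
\[
T_y(b+n,\,b'+n'):=\Phi\big(\pi(b)\,y\,\pi(b')\big)+n'(r_yb)+n\big((r_y-\ell_y)b'\big).
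\]
Let us verify the hypotheses of Proposition \ref{prop:lie}.

For \(u\in\frakf_2\), Proposition \ref{prop:generic} \eqref{item:mult} and \eqref{eq:swap} give
\[
T_y(b+n,u)=\lambda\big(\ad(\pi(b))[y,u]\big)-n([y,u]),
\]
where the brackets are those of \(\frakf\).
So \eqref{eq:J1} follows from the Jacobi identity in \(\frakf\).

To prove \eqref{eq:J2}, put \(u:=yw-wy\).
For \(a=n\in N^{\ast}\), the left-hand side is \(n(vyw-vwy)=n(vu)\), and the right-hand side is
\[
n(r_vu)-n((r_v-\ell_v)u)=n(\ell_vu)=n(vu).
\]
For \(a\in K\), put \(b:=\pi(a)\).
The left-hand side is \(\Phi(vub)\), and the right-hand side is \(\Phi(uvb)-\Phi(bvu)\).
They are equal by \eqref{eq:swap}.

Now let \(y\neq 0\).
The form \(T_y\) vanishes on \(N^{\ast}\times N^{\ast}\).
Its restrictions to \(K\times N^{\ast}\) and \(N^{\ast}\times K\) are perfect pairings, as \(r_y\) and \(r_y-\ell_y\) are bijective.
Hence \(T_y\) is non-degenerate.
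The form \(T_y(a,b)-T_y(b,a)\) also vanishes on \(N^{\ast}\times N^{\ast}\), and on \(K\times N^{\ast}\) it is the perfect pairing \((b,n)\mapsto n(\ell_yb)\).
Hence it is non-degenerate too.

By Proposition \ref{prop:lie} we obtain a Lie algebra \(L^{\lambda}\) satisfying \eqref{eq:onto}.
The identity map of \(V\) extends to a graded homomorphism \(\frakf\to L^{\lambda}\).
For \(y,w,v\in V\) and \(u\in\frakf_2\), by \eqref{eq:top} and \eqref{eq:Phi} it sends \([y,[w,[v,u]]]\) to
\[
T_v(yw,u)=\Phi(ywvu)=\lambda([y,[w,[v,u]]]).
\]
These elements span \(\frakf_5\), so the homomorphism is \(\lambda\) in degree \(5\).

Finally, let \(\lambda\) run through a basis of \(\frakf_5^{\ast}\), and consider
\[
\frakf/\frakf_{\geq 6}\longrightarrow\prod_{\lambda}L^{\lambda}.
\]
Its kernel is a graded ideal which is zero in degree \(5\).
By \eqref{eq:centralizer} and \(d\geq 2\), every non-zero element of \(\frakf_j\) has a non-zero bracket with some element of \(V\).
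Thus the kernel is zero, and \(F_d\) embeds in \(G:=\prod_{\lambda}\exp L^{\lambda}\).
Each factor is flat by Proposition \ref{prop:flat}, and hence so is \(G\).
As \(G\) has exponent \(p\) and class \(5\), Proposition \ref{prop:criterion} completes the proof of Theorem \ref{thm:main}.

\appendix
\section{Limits of the criterion for flatness} \label{sec:app}
Groups of derived length \(4\) have class at least \(8\).
The following observation shows that they cannot be reached through \eqref{eq:onto}.
It says nothing about flat groups in general, since \eqref{eq:onto} is only a sufficient condition.

\begin{prop}
If a finite-dimensional graded Lie algebra \(L=\bigoplus_{i\geq 1}L_i\) with \(L_1\neq 0\) satisfies \eqref{eq:onto}, then \(L_i=0\) for all \(i\geq 6\).
\end{prop}
\begin{proof}
For \(0\neq y\in L_1\) and \(j\geq 2\) we have \([y,L_j]=L_{j+1}\).
So it suffices to show that \(L_6=0\).
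Suppose not.
Then \(L_2\neq 0\) as well.
Take \(0\neq\mu\in L_6^{\ast}\).
By the cases \((i,j)=(2,4)\) and \((4,2)\) of \eqref{eq:onto}, the pairing \(\mu([\ ,\ ])\) on \(L_2\times L_4\) is perfect, so \(\dim L_2=\dim L_4\).
But for \(0\neq a\in L_2\), the surjection \(\ad a\colon L_2\to L_4\) has \(a\) in its kernel, which is a contradiction.
\end{proof}

\begin{thebibliography}{Mat}

\bibitem[BL]{BL}
S.~T. Burkett and M.~L. Lewis,
\emph{GVZ-groups, flat groups, and CM-groups},
C. R. Math. Acad. Sci. Paris \textbf{359} (2021), 355--361; arXiv:1909.05841.

\bibitem[Isa]{Isa}
I.~M. Isaacs,
\emph{Character theory of finite groups},
Academic Press, New York, 1976.

\bibitem[Khu]{Khu}
E.~I. Khukhro,
\emph{\(p\)-automorphisms of finite \(p\)-groups},
London Math. Soc. Lecture Note Ser., vol. 246, Cambridge University Press, 1998.

\bibitem[Laz]{Laz}
M.~Lazard,
\emph{Sur les groupes nilpotents et les anneaux de Lie},
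Ann. Sci. \'{E}cole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem[Mat]{Mat}
S.~Mattarei,
\emph{An example of \(p\)-groups with identical character tables and different derived lengths},
Arch. Math. (Basel) \textbf{62} (1994), 12--20.

\bibitem[Nen]{Nen}
A.~Nenciu,
\emph{Nested GVZ-groups},
J. Group Theory \textbf{19} (2016), 693--704.

\bibitem[TM]{TM}
H.~Tandra and W.~Moran,
\emph{Flatness conditions on finite \(p\)-groups},
Comm. Algebra \textbf{32} (2004), 2215--2224.

\end{thebibliography}

\end{document}
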